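\documentclass[10pt]{article}
\usepackage{fullpage,bm,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\newcommand{\nuc}[1]{\left\|#1\right\|_{*}}
\newcommand{\fro}[1]{\left\|#1\right\|_{\mathsf F}}
\newcommand{\one}[1]{\left\|#1\right\|_{1}}
\newcommand{\two}[1]{\left\|#1\right\|_{2}}
\def\C{\mathbb C}\def\P{\mathbb P}\def\E{\mathbb E}\def\tran{\mathsf T}
\def\calA{\mathcal A}\def\calF{\mathcal F}\def\calH{\mathcal H}
\def\calN{\mathcal N}\def\calT{\mathcal T}\def\calV{\mathcal V}
\def\vb{\bm b}\def\ve{\bm e}\def\vf{\bm f}\def\vg{\bm g}\def\vh{\bm h}
\def\vu{\bm u}\def\vv{\bm v}\def\vx{\bm x}\def\vy{\bm y}\def\vz{\bm z}
\def\mA{\bm A}\def\mB{\bm B}\def\mC{\bm C}\def\mE{\bm E}\def\mI{\bm I}
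\def\mL{\bm L}\def\mM{\bm M}\def\mP{\bm P}\def\mQ{\bm Q}\def\mR{\bm R}
\def\mV{\bm V}\def\mX{\bm X}\def\mY{\bm Y}\def\mZ{\bm Z}\def\mGam{\bm\Gamma}

\begin{document}

\title{Vectorized Hankel Lift without a Dual Certificate:\\ An Elementary Proof of Exact Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of $r$ point sources from $n$ low frequency samples when the unknown point spread functions lie in a known subspace of dimension $s$. Chen, Gao, Mao and Wei proposed the convex program Vectorized Hankel Lift for this problem and proved, by constructing a dual certificate, that it succeeds once $n\gtrsim sr\log^4(sn)$. We give a short and self-contained proof of their theorem. After a weighted discrete Fourier transform, every descent direction of the objective has a small $\ell_1/\ell_2$ ratio, whereas every nonzero null vector of the measurements has a large one. The only concentration inequality needed is the scalar inequality of Hoeffding. The proof also removes one assumption, improves the probability of success, and applies to all admissible signals simultaneously.
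\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

In this paper, we revisit the blind super-resolution model of \cite{YTW,CGMW}. There are $r$ point sources with locations $\tau_k\in[0,1)$ and amplitudes $d_k\in\C$, each blurred by its own unknown point spread function. The observations are
\[
\vy[j]=\sum_{k=1}^r d_ke^{-2\pi i\tau_kj}\vg_k[j],\qquad j=0,\dots,n-1,
\]
where $\vg_k\in\C^n$ collects the Fourier samples of the $k$th point spread function. It is assumed that $\vg_k=\mB\vh_k$ for a known matrix $\mB\in\C^{n\times s}$ and unknown vectors $\vh_k\in\C^s$, normalized so that $\two{\vh_k}=1$.

Denote the $j$th column of $\mB^*$ by $\vb_j$, and let $\mX^\natural\in\C^{s\times n}$ have the columns
\begin{equation}\label{eq:target}
\vx_j^\natural=\sum_{k=1}^r d_ke^{-2\pi i\tau_kj}\vh_k .
\end{equation}
Then $\vy=\calA(\mX^\natural)$, where $\calA(\mX)[j]=\vb_j^*\vx_j$ for a matrix $\mX$ with columns $\vx_j$. The task is to recover $\mX^\natural$, from which the locations can be extracted by subspace methods \cite[Section 2.2]{CGMW}.

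Let $n\ge2$, $n_1+n_2=n+1$ and $|n_1-n_2|\le1$. This includes the choice $n_1=n_2=(n+1)/2$ made in \cite{CGMW}. The vectorized Hankel matrix of $\mX$ is the block matrix
\[
\calH(\mX)=\big[\vx_{p+q}\big]_{0\le p<n_1,\ 0\le q<n_2}\in\C^{sn_1\times n_2}.
\]
Define $\mE_L\in\C^{n_1\times r}$ and $\mE_R\in\C^{n_2\times r}$ by $\mE_L[p,k]=e^{-2\pi i\tau_kp}$ and $\mE_R[q,k]=e^{-2\pi i\tau_kq}$. Let $\mE_{\vh,L}\in\C^{sn_1\times r}$ be obtained from $\mE_L$ by replacing the entry $(p,k)$ with the vector $e^{-2\pi i\tau_kp}\vh_k$. By \eqref{eq:target},
\begin{equation}\label{eq:vandermonde}
\calH(\mX^\natural)=\mE_{\vh,L}\diag(d_1,\dots,d_r)\mE_R^\tran ,
\end{equation}
which has rank at most $r$. \emph{Vectorized Hankel Lift} \cite{CGMW} is the convex program
\begin{equation}\label{eq:vhl}
\min_{\mX\in\C^{s\times n}}\nuc{\calH(\mX)}\quad\text{s.t.}\quad\calA(\mX)=\vy .
\end{equation}

\subsection{Exploiting the Fourier structure: a proof without a dual certificate}

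The recovery guarantee in \cite{CGMW} is proved by constructing an approximate dual certificate with the golfing scheme \cite{Gross}. This requires a partition of the measurements with five properties, estimates for the iterates in four norms, and eight applications of the matrix Bernstein inequality.

We instead examine a possible recovery error $\mX$ directly. Multiply each column of $\mX$ by the number of times it occurs in $\calH(\mX)$, take the discrete Fourier transform of each row, and call the result $\mC$. We prove two inequalities for the entrywise $\ell_1$ norm of $\mC$:
\begin{align*}
\nuc{\calH(\mX^\natural+\mX)}\le\nuc{\calH(\mX^\natural)}
&\quad\Longrightarrow\quad \one{\mC}^2\lesssim \mu_1sr\log(sn)\,\fro{\mC}^2,\\
\calA(\mX)=\bm0
&\quad\Longrightarrow\quad \one{\mC}^2\gtrsim \frac{n}{\mu_0\log^3(sn)}\,\fro{\mC}^2 .
\end{align*}
Here $\mu_0$ and $\mu_1$ are the incoherence parameters defined in Section~\ref{sec:result}. The first implication is deterministic and comes from the Cauchy--Schwarz inequality. The second holds with high probability and does not involve Hankel matrices or the signal. When $n\gtrsim\mu_0\mu_1sr\log^4(sn)$, the two conclusions force $\mC=\bm0$. Only the error is expanded on the Fourier grid, and that expansion is exact, so the locations $\tau_k$ need not lie on any grid.

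\subsection{Other Related Work}

Blind super-resolution was analyzed via atomic norm minimization in \cite{Chi,YTW}, and nonconvex methods based on $\calH$ are developed in \cite{MaoChen,LCZ}. The proof in \cite{CGMW} builds on the certificate of Chen and Chi \cite{ChenChi} for Hankel matrix completion. Wang et al.\ \cite{Wang} extend \eqref{eq:vhl} to mixtures of signals, using the same construction and the lemmas of \cite{CGMW}. Their theorem is stated with a single logarithm, but its proof asks for logarithmically many batches, each of size at least of order $\sqrt{n\mu_0\mu_1sr}\log(sn)$, so we take \cite{CGMW} as the benchmark. For dense Gaussian measurements, Hankel recovery has been analyzed through Gaussian widths \cite{CQXY} and, recently, through a lifted restricted isometry property \cite{WCXY}. Those results do not cover $\calA$, where each measurement involves one column. We are not aware of an earlier proof for \eqref{eq:vhl} that avoids the certificate.

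The ingredients of our proof have well-known ancestors. The $\ell_1/\ell_2$ ratio on a null space is a classical criterion for sparse recovery \cite{KT}, and the block decomposition in Theorem~\ref{thm:optimality} is standard in nuclear norm minimization \cite{RFP}. Lemma~\ref{lem:fourier} is a finite, vector-valued dual form of the easy half of Nehari's theorem \cite{Nehari}, which bounds a Hankel operator by the supremum of its symbol. Lemma~\ref{lem:proj} takes the place of a weighted estimate from \cite{ChenChi}, and its first step reproves \cite[Lemma 3.3]{CGMW}.

Bounds like Lemma~\ref{lem:kernel} are known for randomly sampled bounded orthonormal systems \cite{RV,GMPT,Bourgain,HR,BDJR}, and we claim no novelty for that type of estimate. Our proof of it uses Maurey's empirical method \cite{Pisier} in the manner of Bourgain \cite{Bourgain} and of Haviv and Regev \cite{HR}, with the accuracy of the approximation matched to the level set under study. Since we need only null vectors, each level can be treated separately and no chaining is required. The contribution of this paper is the reduction of \eqref{eq:vhl} to such an estimate, together with this short proof of it. None of the results just mentioned is used as a black box.

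\subsection{Notation and Organization}

We write $[n]=\{0,\dots,n-1\}$. The spectral, Frobenius and nuclear norms of a matrix are $\|\cdot\|$, $\fro{\cdot}$ and $\nuc{\cdot}$, and $\one{\cdot}$ is the sum of the moduli of its entries. The pseudoinverse of $\mE$ is $\mE^\dagger$, the standard basis vectors are $\ve_\ell$, and $\mP^\perp=\mI-\mP$ for an orthogonal projector $\mP$. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants. Logarithms are natural, and
\[
\Lambda=\log(16sn).
\]

Section~\ref{sec:result} states the recovery guarantee. Section~\ref{sec:architecture} derives it from three lemmas, which are proved in Sections~\ref{sec:deterministic} and~\ref{sec:kernel}. Section~\ref{sec:2d} treats the two-dimensional case, and Section~\ref{sec:conclusion} concludes.

\section{Vectorized Hankel Lift and Uniform Recovery}\label{sec:result}

\subsection{Recovery guarantee}

We use the following two assumptions from \cite{CGMW}. The first goes back to \cite{CP}.

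\begin{assumption}\label{as:B}
The vectors $\vb_j$ are independent samples from a distribution $F$ on $\C^s$ such that, for $\vb\sim F$,
\[
\E[\vb\vb^*]=\mI_s\qquad\text{and}\qquad\max_{\ell\in[s]}|\vb[\ell]|^2\le\mu_0 .
\]
\end{assumption}

\begin{assumption}\label{as:X}
The locations satisfy $\sigma_{\min}(\mE_L^*\mE_L)\ge n_1/\mu_1$ and $\sigma_{\min}(\mE_R^*\mE_R)\ge n_2/\mu_1$.
\end{assumption}

\begin{theorem}[Uniform exact recovery]\label{thm:main}
Let $\beta\ge1$ and $\mu_1>0$. Suppose that Assumption~\ref{as:B} holds and that
\begin{equation}\label{eq:samples}
n\ge5000\,\beta\,\mu_0\mu_1\,sr\log^4(16sn).
\end{equation}
Then, with probability at least $1-(sn)^{-\beta}$, every $\mX^\natural$ of the form \eqref{eq:target} that obeys Assumption~\ref{as:X} is the unique optimal solution to \eqref{eq:vhl} with $\vy=\calA(\mX^\natural)$.
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{CGMW} asserts that a fixed $\mX^\natural$ is recovered with probability exceeding $1-c_0(sn)^{-c_1}-ns^{-c_2}$ when $n\gtrsim\mu_0\mu_1sr\log^4(sn)$. It uses Assumptions~\ref{as:B} and~\ref{as:X} together with the condition $\min_j\two{\vb_j}\ge1$, and it is phrased in the equivalent variable $\mZ=\calH(\mX)$. Since $\log(16sn)\le5\log(sn)$, Theorem~\ref{thm:main} implies that result. Moreover, the lower bound on $\two{\vb_j}$ and the term $ns^{-c_2}$ are no longer present, and one draw of $\mB$ serves all signals.
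\end{remark}

\subsection{Extension to higher dimension}

In two dimensions the indices are $j\in[n]^2$, $p\in[n_1]^2$ and $q\in[n_2]^2$, the locations are $\tau_k\in[0,1)^2$, and $\tau_kj$ in \eqref{eq:target} is read as a dot product. The operators $\calA$ and $\calH$ are given by the same formulas as before. The factorization \eqref{eq:vandermonde} becomes $\calH(\mX^\natural)=\mL\diag(d_1,\dots,d_r)\mR^\tran$, where $\mL$ has the blocks $e^{-2\pi i\tau_k\cdot p}\vh_k$ and $\mR$ has the entries $e^{-2\pi i\tau_k\cdot q}$. Our argument also gives the following form of \cite[Theorem 2.3]{CGMW}, whose proof is omitted there.

\begin{theorem}\label{thm:2d}
Let $\beta\ge1$, let the $n^2$ vectors $\vb_j$ obey Assumption~\ref{as:B}, and suppose that $n^2\ge20000\,\beta\mu_0\mu_1sr\log^5(16sn^2)$. Then, with probability at least $1-(sn^2)^{-\beta}$, every $\mX^\natural$ with $\sigma_{\min}(\mL^*\mL)\ge n_1^2/\mu_1$ and $\sigma_{\min}(\mR^*\mR)\ge n_2^2/\mu_1$ is the unique minimizer of $\nuc{\calH(\mX)}$ subject to $\calA(\mX)=\calA(\mX^\natural)$.
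\end{theorem}

\section{Proof Architecture of Main Result}\label{sec:architecture}

\subsection{Preliminaries}

The number of times that $\vx_j$ occurs in $\calH(\mX)$ is
\begin{equation}\label{eq:w}
w_j=\#\{(p,q)\in[n_1]\times[n_2]:p+q=j\}=\min\{j+1,\ n-j,\ n_1,\ n_2\}.
\end{equation}
Let $\omega=e^{2\pi i/n}$ and $\vf_j=(\omega^{j\nu})_{\nu\in[n]}\in\C^n$. We define the weighted Fourier transform $\calF(\mX)\in\C^{s\times n}$ by its columns,
\[
\calF(\mX)\ve_\nu=\frac1n\sum_{j\in[n]}\omega^{-j\nu}w_j\vx_j,\qquad \nu\in[n].
\]
The map $\calF$ is a linear bijection. For $\mC=\calF(\mX)$, Fourier inversion and Parseval's identity give
\begin{equation}\label{eq:parseval}
\mC\vf_j=w_j\vx_j\qquad\text{and}\qquad\sum_{j\in[n]}\two{\mC\vf_j}^2=n\fro{\mC}^2 .
\end{equation}

We use two standard properties of the nuclear norm. The first is $\nuc{\mA_1\mA_2}\le\fro{\mA_1}\fro{\mA_2}$. The second is that, for orthogonal projectors $\mP$ and $\mQ$,
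\begin{equation}\label{eq:pinch}
\nuc{\mP\mY\mQ}+\nuc{\mP^\perp\mY\mQ^\perp}=\nuc{\mP\mY\mQ+\mP^\perp\mY\mQ^\perp}\le\nuc{\mY}.
\end{equation}
The equality holds because the two blocks have orthogonal column spaces and orthogonal row spaces. The inequality holds because their sum is the average of $\mY$ and $(\mP-\mP^\perp)\mY(\mQ-\mQ^\perp)$, and both outer factors are unitary.

Finally, Hoeffding's inequality \cite{Hoeffding} says that an average of $m$ independent random variables in $[-1,1]$ deviates from its mean by more than $u$ with probability at most $2e^{-mu^2/2}$. Applying it to real and imaginary parts with $u=t/\sqrt2$ shows that, for i.i.d.\ complex random variables with $|\xi_a|\le1$,
\begin{equation}\label{eq:hoeffding}
\P\Big\{\Big|\frac1m\sum_{a=1}^m\xi_a-\E\xi_1\Big|>t\Big\}\le4e^{-mt^2/4}.
\end{equation}

\subsection{Deterministic optimality condition}

Let $\mP$ and $\mQ$ be the orthogonal projectors onto the ranges of $\mE_{\vh,L}$ and of the complex conjugate $\overline{\mE_R}$. By \eqref{eq:vandermonde}, the matrix $\mZ^\natural=\calH(\mX^\natural)$ satisfies $\mZ^\natural=\mP\mZ^\natural\mQ$. The next two lemmas are proved in Section~\ref{sec:deterministic}.

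\begin{lemma}\label{lem:fourier}
For every $\mX\in\C^{s\times n}$, we have $\one{\calF(\mX)}\le\sqrt s\,\nuc{\calH(\mX)}$.
\end{lemma}

\begin{lemma}\label{lem:proj}
Under Assumption~\ref{as:X}, for every $\mX\in\C^{s\times n}$,
\[
\max\big\{\nuc{\mP\calH(\mX)},\ \nuc{\calH(\mX)\mQ}\big\}\le2\sqrt{\mu_1r\Lambda}\,\fro{\calF(\mX)}.
\]
\end{lemma}

\begin{theorem}\label{thm:optimality}
Let $\mX^\natural$ obey Assumption~\ref{as:X}. Suppose that every nonzero $\mX$ with $\calA(\mX)=\bm0$ satisfies
\begin{equation}\label{eq:condition}
\one{\calF(\mX)}^2>36\,\mu_1sr\Lambda\,\fro{\calF(\mX)}^2 .
\end{equation}
Then $\mX^\natural$ is the unique optimal solution to \eqref{eq:vhl}.
\end{theorem}

\begin{proof}
Let $\mX^\natural+\mX$ be feasible, so that $\calA(\mX)=\bm0$, and put $\mM=\calH(\mX)$. Suppose that $\nuc{\mZ^\natural+\mM}\le\nuc{\mZ^\natural}$. Applying \eqref{eq:pinch} to $\mZ^\natural+\mM$ gives
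\[
\nuc{\mZ^\natural}\ge\nuc{\mZ^\natural+\mP\mM\mQ}+\nuc{\mP^\perp\mM\mQ^\perp}
\ge\nuc{\mZ^\natural}-\nuc{\mP\mM}+\nuc{\mP^\perp\mM\mQ^\perp}.
\]
Thus $\nuc{\mP^\perp\mM\mQ^\perp}\le\nuc{\mP\mM}$. Since $\mM=\mP\mM+\mP^\perp\mM\mQ+\mP^\perp\mM\mQ^\perp$, Lemmas~\ref{lem:fourier} and~\ref{lem:proj} yield
\[
\one{\calF(\mX)}\le\sqrt s\,\nuc{\mM}\le\sqrt s\,\big(2\nuc{\mP\mM}+\nuc{\mM\mQ}\big)\le6\sqrt{\mu_1sr\Lambda}\,\fro{\calF(\mX)}.
\]
By \eqref{eq:condition}, this is possible only for $\mX=\bm0$.
\end{proof}

\subsection{Validating the condition and completing the proof}

The following lemma, proved in Section~\ref{sec:kernel}, is the only probabilistic step.

\begin{lemma}\label{lem:kernel}
Let $\beta\ge1$. Under Assumption~\ref{as:B}, with probability at least $1-(sn)^{-\beta}$, every $\mC\in\C^{s\times n}$ with $\vb_j^*\mC\vf_j=0$ for all $j\in[n]$ satisfies
\[
n\fro{\mC}^2\le136\,\beta\mu_0\Lambda^3\one{\mC}^2 .
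\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the event of Lemma~\ref{lem:kernel}, which does not depend on $\mX^\natural$. Let $\mX\ne\bm0$ satisfy $\calA(\mX)=\bm0$, and put $\mC=\calF(\mX)\neq\bm0$. By \eqref{eq:parseval}, $\vb_j^*\mC\vf_j=w_j\vb_j^*\vx_j=0$ for all $j$. Hence
\[
\frac{\one{\mC}^2}{\fro{\mC}^2}\ge\frac{n}{136\,\beta\mu_0\Lambda^3}>36\,\mu_1sr\Lambda,
\]
where the last step uses \eqref{eq:samples} and $36\cdot136<5000$. This is \eqref{eq:condition}, so Theorem~\ref{thm:optimality} applies to every $\mX^\natural$ that obeys Assumption~\ref{as:X}.
\end{proof}

\section{Proofs of Lemmas \ref{lem:fourier} and \ref{lem:proj}}\label{sec:deterministic}

\subsection{Proof of Lemma \ref{lem:fourier}}

For any $\mM\in\C^{sn_1\times n_2}$ with blocks $\bm m_{p,q}\in\C^s$, let $\calT(\mM)\in\C^{s\times n}$ be the matrix whose $\nu$th column is $\frac1n\sum_{p,q}\omega^{-(p+q)\nu}\bm m_{p,q}$. Then $\calT$ is linear and $\calT(\calH(\mX))=\calF(\mX)$. By the singular value decomposition of $\calH(\mX)$ and the triangle inequality, it suffices to prove $\one{\calT(\vu\vv^\tran)}\le\sqrt s$ for unit vectors $\vu\in\C^{sn_1}$ and $\vv\in\C^{n_2}$.

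Let $\vu_p\in\C^s$ be the blocks of $\vu$. The entry $(\ell,\nu)$ of $\calT(\vu\vv^\tran)$ is the product $\hat u_{\ell,\nu}\hat v_\nu$, where
\[
\hat u_{\ell,\nu}=\frac1{\sqrt n}\sum_{p\in[n_1]}\omega^{-p\nu}\vu_p[\ell],\qquad
\hat v_\nu=\frac1{\sqrt n}\sum_{q\in[n_2]}\omega^{-q\nu}\vv[q].
\]
Since $n_1,n_2\le n$, Parseval's identity gives $\sum_{\ell,\nu}|\hat u_{\ell,\nu}|^2=1$ and $\sum_{\ell,\nu}|\hat v_\nu|^2=s$. By the Cauchy--Schwarz inequality, $\sum_{\ell,\nu}|\hat u_{\ell,\nu}\hat v_\nu|\le\sqrt s$. \qed

\subsection{Proof of Lemma \ref{lem:proj}}

Write $\mE=\mE_{\vh,L}$, $\mM=\calH(\mX)$ and $\mC=\calF(\mX)$. For $\vz\in\C^r$, Assumption~\ref{as:X} and $\two{\vh_k}=1$ give
\[
\two{\mE\vz}^2=\sum_{\ell\in[s]}\two{\mE_L\big(\vz[k]\vh_k[\ell]\big)_{k=1}^r}^2
\ge\frac{n_1}{\mu_1}\sum_{\ell,k}|\vz[k]\vh_k[\ell]|^2=\frac{n_1}{\mu_1}\two{\vz}^2 .
\]
As $n_1\ge n/2$, it follows that $\|\mE^\dagger\|^2\le2\mu_1/n$.

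For $p\in[n_1]$, set $\gamma_p=\min\{p+1,\ n_1-p\}$. These weights satisfy
\begin{equation}\label{eq:gamma}
\gamma_p\le w_{p+q}\quad\text{for all }q\in[n_2],\qquad\text{and}\qquad
\sum_{p\in[n_1]}\frac1{\gamma_p}\le2\sum_{a=1}^{n_1}\frac1a\le2\Lambda .
\end{equation}
The first bound follows from \eqref{eq:w}, because $p+1\le p+q+1$, $n_1-p\le n-(p+q)$ and $\gamma_p\le\lceil n_1/2\rceil\le\min\{n_1,n_2\}$.

Let $\mGam$ be the diagonal matrix that multiplies the $p$th block row by $\sqrt{\gamma_p}$. We have $\mP=\mP^*=\mE\mE^\dagger$, and each block row of $\mE$ has squared Frobenius norm $r$. Therefore \eqref{eq:gamma} and \eqref{eq:parseval} give
\begin{align*}
\fro{\mP\mGam^{-1}}^2&=\fro{\mGam^{-1}\mE\mE^\dagger}^2\le\|\mE^\dagger\|^2\sum_{p}\frac r{\gamma_p}\le\frac{4\mu_1r\Lambda}{n},\\
\fro{\mGam\mM}^2&=\sum_{p,q}\gamma_p\two{\vx_{p+q}}^2\le\sum_{j}w_j^2\two{\vx_j}^2=n\fro{\mC}^2 .
\end{align*}
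Consequently, $\nuc{\mP\mM}\le\fro{\mP\mGam^{-1}}\fro{\mGam\mM}\le2\sqrt{\mu_1r\Lambda}\,\fro{\mC}$.

For $\mM\mQ$, take $\mE=\overline{\mE_R}$, whose rows have squared norm $r$ and which satisfies $\|\mE^\dagger\|^2\le2\mu_1/n$ by Assumption~\ref{as:X}. The weights $\gamma_q'=\min\{q+1,n_2-q\}$ obey \eqref{eq:gamma} with the roles of $p$ and $q$ exchanged. With $\mGam=\diag(\sqrt{\gamma'_q})$, the same two estimates apply to the factors of $\mM\mQ=(\mM\mGam)(\mGam^{-1}\mQ)$. \qed

\section{Proof of Lemma \ref{lem:kernel}}\label{sec:kernel}

For $\mY\in\C^{s\times n}$ and $t>0$, define the deterministic quantity
\[
\rho(\mY,t)=\sum_{j\in[n]}\P_{\vb\sim F}\big\{|\vb^*\mY\vf_j|>t\big\}.
\]
It is the expected number of measurements of $\mY$ that exceed $t$ in modulus. We will show that $\rho(\mC,t)\lesssim\beta\Lambda^2/t^2$ for every suitably normalized null vector $\mC$, and then integrate in $t$.

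\paragraph{A union bound.}
Let $\calV$ be the set of the $4sn$ matrices $\zeta\mu_0^{-1/2}\ve_\ell\ve_\nu^\tran$ with $\zeta\in\{\pm1,\pm i\}$, $\ell\in[s]$ and $\nu\in[n]$. For $m\ge1$, let $\calN_m$ be the set of averages of $m$ elements of $\calV$, repetitions allowed. Then $|\calN_m|\le(4sn)^m\le e^{m\Lambda}$. Put $t_m=2\sqrt{\Lambda/m}$.

For a fixed $\mY$, the independence of the $\vb_j$ and the inequality $1-x\le e^{-x}$ give
\[
\P\Big\{\max_j|\vb_j^*\mY\vf_j|\le t_m\Big\}\le e^{-\rho(\mY,t_m)} .
\]
We sum this over all $m\ge1$ and all $\mY\in\calN_m$ with $\rho(\mY,t_m)>2\beta m\Lambda$. The sum is at most
\[
\sum_{m\ge1}e^{m\Lambda-2\beta m\Lambda}\le\frac1{(16sn)^\beta-1}\le(sn)^{-\beta}.
\]
Hence, with probability at least $1-(sn)^{-\beta}$, for all $m\ge1$ and all $\mY\in\calN_m$,
\begin{equation}\label{eq:good}
\max_j|\vb_j^*\mY\vf_j|\le t_m\quad\Longrightarrow\quad\rho(\mY,t_m)\le2\beta m\Lambda .
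\end{equation}
From now on, fix a realization of the $\vb_j$ that satisfies \eqref{eq:good} and the entrywise bound in Assumption~\ref{as:B}.

\paragraph{Passing to a null vector.}
Let $\mC\ne\bm0$ satisfy $\vb_j^*\mC\vf_j=0$ for all $j$. By homogeneity we may assume $\one{\mC}=(2\mu_0)^{-1/2}$. The absolute values of the real and imaginary parts of its entries then sum to at most $\mu_0^{-1/2}$, so $\mC$ lies in the convex hull of $\calV$. In other words, some probability distribution on $\calV$ has mean $\mC$. Let $\mY\in\calN_m$ be the average of $m$ independent samples from it.

Consider any $j$ and any fixed $\vb$ with $\max_\ell|\vb[\ell]|^2\le\mu_0$. Since $|\vb^*\mV\vf_j|\le1$ for all $\mV\in\calV$, inequality \eqref{eq:hoeffding} gives
\begin{equation}\label{eq:maurey}
\P_{\mY}\big\{|\vb^*(\mY-\mC)\vf_j|>t_m\big\}\le4e^{-\Lambda}\le\frac1{4n}.
\end{equation}
Let $S$ be the event $\max_j|\vb_j^*\mY\vf_j|\le t_m$. Applying \eqref{eq:maurey} with $\vb=\vb_j$ for each $j$ shows that $\P_{\mY}(S)\ge3/4$. One more application of \eqref{eq:maurey} shows that, for any $\vb$ and $j$ as above,
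\[
|\vb^*\mC\vf_j|>2t_m\quad\Longrightarrow\quad
\P_{\mY}\big(S\cap\{|\vb^*\mY\vf_j|>t_m\}\big)\ge\frac34-\frac1{4n}\ge\frac12 .
\]
Average this over a fresh $\vb\sim F$, independent of $\mY$, and sum over $j$. Together with \eqref{eq:good}, this yields
\[
\tfrac12\,\rho(\mC,2t_m)\le\E_{\mY}\big[\mathbf 1_S\,\rho(\mY,t_m)\big]\le2\beta m\Lambda .
\]
Given $t\in(0,1]$, choose $m=\lceil16\Lambda/t^2\rceil\le17\Lambda/t^2$, so that $2t_m\le t$. Since $\rho(\mC,\cdot)$ is nonincreasing,
\begin{equation}\label{eq:weak}
\rho(\mC,t)\le\frac{68\,\beta\Lambda^2}{t^2}\qquad\text{for all }0<t\le1 .
\end{equation}

\paragraph{Integrating over the levels.}
For $\vb\sim F$ we have $|\vb^*\mC\vf_j|\le\sqrt{\mu_0}\one{\mC}\le1$ and $\E|\vb^*\mC\vf_j|^2=\two{\mC\vf_j}^2$. We use the trivial bound $\rho(\mC,t)\le n$ for $t\le n^{-1/2}$ and \eqref{eq:weak} for larger $t$. By \eqref{eq:parseval},
\[
n\fro{\mC}^2=\sum_{j\in[n]}\E|\vb^*\mC\vf_j|^2=\int_0^12t\,\rho(\mC,t)\,dt
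\le1+68\,\beta\Lambda^2\log n\le68\,\beta\Lambda^3 .
\]
Since $2\mu_0\one{\mC}^2=1$, this is the claimed inequality. \qed

\section{Proof of Theorem \ref{thm:2d}}\label{sec:2d}

Define $\calF$ and $\vf_j$ by the Fourier transform on $\mathbb Z_n^2$, with the multiplicities $w_j=w_{j_1}w_{j_2}$, and put $\Lambda=\log(16sn^2)$. The proofs of Lemmas~\ref{lem:fourier} and~\ref{lem:kernel} use only Parseval's identity and the fact that characters are multiplicative and unimodular. They therefore hold with $n^2$ in place of $n$.

In the proof of Lemma~\ref{lem:proj}, replace $\mE_{\vh,L}$ and $\mE_R$ by $\mL$ and $\mR$. By hypothesis, their pseudoinverses have squared norm at most $4\mu_1/n^2$. By \eqref{eq:gamma}, the product weights $\gamma_p=\gamma_{p_1}\gamma_{p_2}$ satisfy $\gamma_p\le w_{p+q}$ and $\sum_p\gamma_p^{-1}\le4\Lambda^2$, and likewise for $\gamma'_q$. The constant $2\sqrt{\mu_1r\Lambda}$ thus becomes $4\sqrt{\mu_1r}\,\Lambda$, and the factor in \eqref{eq:condition} becomes $144\mu_1sr\Lambda^2$. Lemma~\ref{lem:kernel} verifies this condition because $144\cdot136<20000$. \qed

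\section{Conclusion}\label{sec:conclusion}

The exact recovery guarantee for Vectorized Hankel Lift follows from comparing the $\ell_1$ and $\ell_2$ norms of the weighted Fourier transform of the error. The argument keeps the sample complexity of \cite{CGMW} and makes the guarantee uniform over signals.

It also shows where the four logarithms come from. One is the harmonic sum in \eqref{eq:gamma}, caused by the short antidiagonals of the Hankel matrix. The other three come from the cardinality of $\calV$, the accuracy required in \eqref{eq:maurey}, and the integration over levels. We have not tried to reduce their number. It would be interesting to do so, and to adapt the argument to noisy measurements.

\end{document}
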